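\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{outline}{Outline}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Ribbon cobordism orders irreducible 3-manifolds]{A short proof that ribbon rational homology cobordism orders irreducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that ribbon rational homology cobordism is a partial order on irreducible 3-manifolds, up to orientation-preserving homeomorphism. The only algebraic geometry used is Hilbert's basis theorem. All spherical manifolds are treated together, by the $G$-signature formula and a trigonometric identity.
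\end{abstract}

\maketitle

\section{Introduction}

Following Agol's work on ribbon concordance of knots \cite{Agol}, Friedl, Misev and Zentner \cite{FMZ} showed that ribbon rational homology cobordism partially orders the irreducible 3-manifolds. This note gives a simpler proof of their theorem.

All 3-manifolds below are closed, connected and oriented. A \emph{cobordism from $Y_0$ to $Y_1$} is a smooth, compact, connected, oriented 4-manifold $W$ with $\partial W=Y_1\sqcup(-Y_0)$. We write $\iota_i\colon Y_i\to W$ for the inclusions, and we join the base points by a fixed path in $W$. The cobordism is a \emph{$\Q$-homology cobordism} if $H_*(W,Y_i;\Q)=0$ for $i=0,1$. It is \emph{ribbon} if it has a handle decomposition relative to $Y_0$ in which every handle has index $1$ or $2$. The notation $Y_1\geq Y_0$ means that some cobordism from $Y_0$ to $Y_1$ has both properties.

Products and stacking show that $\geq$ is reflexive and transitive. Antisymmetry was proposed by Daemi, Lidman, Vela-Vick and Wong \cite[Conjecture~1.1]{DLVW}.

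\begin{conjecture}\label{conj}
Two 3-manifolds with $Y_0\geq Y_1$ and $Y_1\geq Y_0$ are homeomorphic.
\end{conjecture}

We prove the irreducible case in the following form.

\begin{theorem}\label{thm:main}
Let $Y_0$ and $Y_1$ be irreducible 3-manifolds with $Y_0\geq Y_1$ and $Y_1\geq Y_0$. Then there is an orientation-preserving homeomorphism $Y_0\to Y_1$. Hence $\geq$ is a partial order on irreducible 3-manifolds.
\end{theorem}

This contains Theorems~1.2 and~1.3 of \cite{FMZ}, where the orientation is controlled only for aspherical manifolds. Huber \cite{Huber2} independently treated aspherical manifolds and lens spaces. Ghanem \cite{Ghanem} has since proved all of Conjecture~\ref{conj}, with orientations, taking results of \cite{FMZ} as input. So our contribution is the proof and not the statement.

As in all of these papers, the starting point is a fact about fundamental groups, for which irreducibility is not needed; compare \cite[Corollary~1.6]{FMZ}.

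\begin{theorem}\label{thm:pi1}
Let $W$ be a ribbon $\Q$-homology cobordism from $Y_0$ to $Y_1$, and assume that also $Y_0\geq Y_1$. Then $(\iota_0)_*\colon\pi_1(Y_0)\to\pi_1(W)$ is injective and $(\iota_1)_*\colon\pi_1(Y_1)\to\pi_1(W)$ is bijective.
\end{theorem}

Our argument is simpler than the earlier ones in two main places.

The first is Theorem~\ref{thm:pi1}. The proofs in \cite{FMZ,Huber2} glue the two cobordisms, construct polynomial maps between representation varieties, and invoke a lemma of Agol on real algebraic sets. In the arXiv version of \cite{Agol} that lemma is proved by induction on the dimensions of irreducible components. We keep Agol's idea of combining residual finiteness with representations into compact groups. But we only carry one group element and one representation repeatedly through the cobordisms, making arbitrary choices, and this contradicts Hilbert's basis theorem directly. The model is the familiar proof that a surjective endomorphism of a Noetherian ring is injective. We recall, but have not been able to confirm, that a shorter proof of Agol's lemma has been attributed to James Dix, and we claim no priority for the idea of using a chain condition.

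The second is the spherical case. In \cite{FMZ} it needs the classification of spherical 3-manifolds, together with Huber's classification of ribbon cobordisms between lens spaces \cite{Huber1}. The latter rests on Donaldson's diagonalization theorem and Lisca's analysis of lattice embeddings. We use none of these results. Instead we follow Atiyah and Bott \cite[\S 7]{AB} and apply the $G$-signature formula to an action with two fixed points. Their argument ends with number theory, in the form of Franz's independence lemma. In dimension four the double angle formula is enough (Lemma~\ref{lem:trace}).

For aspherical manifolds we use a degree one map, as in \cite{FMZ}, and we obtain it essentially as Huber does in \cite{Huber2}.

\begin{remark}
Reversing the orientation of a cobordism shows that $Y_1\geq Y_0$ implies $-Y_1\geq -Y_0$. Thus $Y_1\geq Y_0\geq -Y_1$ implies $Y_0\geq -Y_1\geq -Y_0\geq Y_1$, and so Theorem~\ref{thm:main} also gives antisymmetry on unoriented homeomorphism classes. It also shows that an irreducible $Y$ can satisfy $Y\leq -Y$ only if it has an orientation-reversing self-homeomorphism; compare \cite[Question~1.4]{FMZ}.
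\end{remark}

\begin{outline}
Section~\ref{sec:prep} states the three results that we quote and proves two lemmas. Sections~\ref{sec:asph} and~\ref{sec:sph} deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:pi1}. Section~\ref{sec:pi1}, which depends only on Section~\ref{sec:prep}, proves Theorem~\ref{thm:pi1}.
\end{outline}

\section{Preparations}\label{sec:prep}

We need the same standard facts about 3-manifolds as the earlier proofs. They follow from geometrization and classical work; see \cite{AFW}, in particular Theorem~2.1.2 there for (3), and see \cite{Hempel} for (1).

\begin{theorem}\label{thm:geom}
Let $Y$ be a 3-manifold.
\begin{enumerate}
\item The group $\pi_1(Y)$ is residually finite. In particular, for each $g\neq 1$ in $\pi_1(Y)$ there are an $N$ and a homomorphism $\rho\colon\pi_1(Y)\to U(N)$ with $\rho(g)\neq 1$.
\item If $\pi_1(Y)$ is finite, then some orientation-preserving diffeomorphism from the universal cover of $Y$ to $S^3$ turns the deck transformations into elements of $SO(4)$.
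\item If $Y$ is irreducible and $\pi_1(Y)$ is infinite, then $Y$ is aspherical. A map between two such manifolds that induces an isomorphism of fundamental groups is homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

The second quoted result is \cite[Theorem~1]{GR}.

\begin{theorem}[Gerstenhaber--Rothaus]\label{thm:GR}
Let $w_1,\dots,w_k$ be words in the unknowns $x_1^{\pm1},\dots,x_k^{\pm1}$ and in constants from $U(N)$. Let $a_{ij}$ be the exponent sum of $x_j$ in $w_i$. If $\det(a_{ij})\neq 0$, then the equations $w_1=\dots=w_k=1$ have a solution in $U(N)$.
\end{theorem}

The reason is that the words define a self-map of $U(N)^k$ of degree $\det(a_{ij})^N$. The following consequence goes back to Gordon \cite[Lemma~3.1]{Gordon} and to \cite[Proposition~2.1]{DLVW}. We include the proof.

\begin{lemma}\label{lem:ribbon}
Let $W$ be a ribbon $\Q$-homology cobordism from $Y_0$ to $Y_1$.
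\begin{enumerate}
\item The map $(\iota_1)_*\colon\pi_1(Y_1)\to\pi_1(W)$ is onto.
\item Every homomorphism $\sigma\colon\pi_1(Y_0)\to U(N)$ equals $\bar\sigma\circ(\iota_0)_*$ for some homomorphism $\bar\sigma\colon\pi_1(W)\to U(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relative to $Y_1$ the handles have index $2$ or $3$, which gives (1). Relative to $Y_0$ they present $\pi_1(W)$ as $\pi_1(Y_0)$ with a new generator $x_j$ for each 1-handle and a new relator $w_i$ for each 2-handle. The exponent sums of the $x_j$ in the $w_i$ form the only differential of the handle chain complex of $(W,Y_0)$. As $H_*(W,Y_0;\Q)=0$, this matrix is square and nonsingular. Apply $\sigma$ to the letters of the $w_i$ that lie in $\pi_1(Y_0)$. Theorem~\ref{thm:GR} then supplies values $\bar\sigma(x_j)$ that satisfy the relations.
\end{proof}

Now let $A\in SO(4)$, and assume that $1$ is not an eigenvalue of $A$. In a suitable positively oriented orthonormal basis, $A$ rotates the two coordinate planes through angles $2x$ and $2y$. The number
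\[ s(A):=\cot x\,\cot y \]
does not depend on the choice of such a basis, and it changes sign if the orientation of $\R^4$ is reversed. The third quoted result is the simplest case of the $G$-signature formula \cite[Theorem~6.27]{AB}; see \cite{Gilmer} for a topological proof.

\begin{theorem}[Atiyah--Bott]\label{thm:sign}
Let $X$ be a closed oriented Riemannian 4-manifold with $b_2(X)=0$. Let $g$ be an orientation-preserving isometry of finite order whose fixed points are isolated. Then $\sum_{g(p)=p}s(dg_p)=0$.
\end{theorem}

Our last preparation recovers the trace of a rotation from two values of $s$.

\begin{lemma}\label{lem:trace}
Let $A\in SO(4)$, and assume that $1$ is not an eigenvalue of $A^2$. Put $a=s(A)$ and $b=s(A^2)$. Then $a\neq 0$ and
\[ \tr A=\frac{2(a^2-1)}{a^2+1-2ab}. \]
\end{lemma}

\begin{proof}
Since $A$ has no eigenvalue $\pm1$, the numbers $u=\cot x$ and $v=\cot y$ are defined and nonzero. So $a=uv\neq0$. The double angle formula for the cotangent gives $4ab=(u^2-1)(v^2-1)$, and hence $(u^2+1)(v^2+1)=2(a^2+1-2ab)$. Now substitute this into
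\[ \tr A=2\cos 2x+2\cos 2y=2\,\frac{u^2-1}{u^2+1}+2\,\frac{v^2-1}{v^2+1}=\frac{4(a^2-1)}{(u^2+1)(v^2+1)}. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the aspherical case}\label{sec:asph}

Let $Y_0$ and $Y_1$ be as in Theorem~\ref{thm:main}, and fix a ribbon $\Q$-homology cobordism $W$ from $Y_0$ to $Y_1$. Applying Theorem~\ref{thm:pi1} in both directions, we see that each of $\pi_1(Y_0)$ and $\pi_1(Y_1)$ embeds in the other. So the two groups are both infinite, or both finite of the same order.

\begin{proof}[Proof of Theorem \ref{thm:main} when the groups are infinite]
Here $Y_1$ is aspherical. Hence the isomorphism $(\iota_1)_*^{-1}\colon\pi_1(W)\to\pi_1(Y_1)$ is induced by a map $r\colon W\to Y_1$, and $r\circ\iota_1$ is homotopic to the identity. Put $f=r\circ\iota_0\colon Y_0\to Y_1$. The cycles $Y_0$ and $Y_1$ are homologous in $W$, so
\[ f_*[Y_0]=r_*(\iota_0)_*[Y_0]=r_*(\iota_1)_*[Y_1]=[Y_1]\in H_3(Y_1;\Z). \]
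Thus $f$ has degree one. It therefore lifts to no proper connected cover of $Y_1$, which means that it is surjective on fundamental groups. It is injective on fundamental groups because $(\iota_0)_*$ and $r_*$ are injective. By Theorem~\ref{thm:geom}~(3), $f$ is homotopic to a homeomorphism. This homeomorphism has degree one, so it preserves the orientation.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the spherical case}\label{sec:sph}

\begin{proof}[Proof of Theorem \ref{thm:main} when the groups are finite]
The two groups have the same order, so by Theorem~\ref{thm:pi1} both map isomorphically onto $G:=\pi_1(W)$. The universal cover $\widetilde W$ therefore restricts to the universal cover of each $Y_i$. By Theorem~\ref{thm:geom}~(2) we may identify that cover with $S^3$, respecting orientations, so that $G$ acts on it through a representation $\rho_i\colon G\to SO(4)$. These actions are free, and $Y_i=S^3/\rho_i(G)$.

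Let $B_i$ be the unit 4-ball with the action $\rho_i$. Gluing along invariant collars, we obtain a closed, oriented, smooth 4-manifold
\[ X=B_0\cup\widetilde W\cup(-B_1) \]
with an orientation-preserving action of $G$, and we choose an invariant metric. The manifold $X$ is simply connected. Since $\chi(W)=\chi(Y_0)=0$, we have $\chi(X)=2+|G|\,\chi(W)=2$, and so $b_2(X)=0$. Each $g\neq1$ fixes exactly the centers of the two balls. Theorem~\ref{thm:sign} gives
\begin{equation}\label{eq:s}
s(\rho_0(g))=s(\rho_1(g))\qquad\text{for all }g\neq 1.
\end{equation}

If $g$ has order two, then $\rho_0(g)=\rho_1(g)=-I$, because the actions on $S^3$ are free. So if $g^2=1$ for all $g\in G$, then $\rho_0=\rho_1$ and we are done. Assume therefore that $h^2\neq 1$ for some $h\in G$.

For every $g$ with $g^2\neq1$, equation \eqref{eq:s} for $g$ and $g^2$, together with Lemma~\ref{lem:trace}, gives $\tr\rho_0(g)=\tr\rho_1(g)$. We have just seen that the traces also agree when $g^2=1$. Orthogonal representations of a finite group with the same character are orthogonally equivalent, so $\rho_1=T\rho_0T^{-1}$ for some $T\in O(4)$. Then
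\[ s(\rho_1(h))=\det(T)\,s(\rho_0(h)). \]
By \eqref{eq:s} and Lemma~\ref{lem:trace}, the two values of $s$ are equal and nonzero. Hence $\det T=1$, and $T$ descends to an orientation-preserving homeomorphism $Y_0\to Y_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:pi1}}\label{sec:pi1}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Every nontrivial element of $\pi_1(Y_0)$ is detected by a unitary representation, by Theorem~\ref{thm:geom}~(1), and this representation extends to $\pi_1(W)$, by Lemma~\ref{lem:ribbon}~(2). So $(\iota_0)_*$ is injective. The map $(\iota_1)_*$ is onto by Lemma~\ref{lem:ribbon}~(1).

Suppose that $(\iota_1)_*$ kills some $g\neq1$. Choose $\rho\colon\pi_1(Y_1)\to U(N)$ with $\rho(g)\neq1$. Keep this $N$ fixed, and write $R(Y)=\Hom(\pi_1(Y),U(N))$.

Lemma~\ref{lem:ribbon} lets us carry elements and representations from $Y_0$ to $Y_1$. For each $h\in\pi_1(Y_0)$, choose $L_W(h)\in\pi_1(Y_1)$ with the same image in $\pi_1(W)$ as $h$. For each $\sigma\in R(Y_0)$, choose an extension $\bar\sigma$ to $\pi_1(W)$ and put $E_W\sigma=\bar\sigma\circ(\iota_1)_*\in R(Y_1)$. Both $L_W$ and $E_W$ are merely maps of sets. By construction,
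\[ (E_W\sigma)(L_Wh)=\sigma(h)\qquad\text{and}\qquad (E_W\sigma)(g)=1. \]
Since $Y_0\geq Y_1$, there is also a ribbon $\Q$-homology cobordism $V$ from $Y_1$ to $Y_0$. It gives maps $L_V$ and $E_V$ in the opposite direction, which satisfy the first of these identities. The composites $L=L_W\circ L_V$ and $E=E_W\circ E_V$ therefore satisfy
\[ (E\sigma)(Lh)=\sigma(h)\qquad\text{and}\qquad(E\sigma)(g)=1 \]
for all $\sigma\in R(Y_1)$ and $h\in\pi_1(Y_1)$. For $0\leq m\leq n$ it follows that
\[ (E^n\rho)(L^mg)=(E^{n-m}\rho)(g)=
\begin{cases} 1&\text{if }m<n,\\ \rho(g)\neq 1&\text{if }m=n.\end{cases} \]
Thus the sets
\[ Z_n=\{\sigma\in R(Y_1)\mid \sigma(L^mg)=1\text{ for all }0\leq m<n\} \]
form an infinite strictly decreasing chain, since $E^n\rho\in Z_n\setminus Z_{n+1}$.

Now describe $\sigma$ by its values on a fixed finite generating set of $\pi_1(Y_1)$. The inverse of a unitary matrix is its conjugate transpose, so each $Z_n$ is defined by polynomial equations in the real and imaginary parts of the entries of these finitely many matrices. The ideals of real polynomials vanishing on the $Z_n$ then form an infinite strictly increasing chain. This contradicts Hilbert's basis theorem, and so $(\iota_1)_*$ is injective.
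\end{proof}

\end{document}
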